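\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\tc}{t_{\mathrm{crit}}}
\newcommand{\amax}{\alpha_{\max}}
\newcommand{\guni}{\gamma_{\phi,\mathrm{uni}}}
\newcommand{\marg}{\mu_{\phi,t}^{N\to k}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{\bf A short proof of the Maxwell principle\\ for generalized Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
In [A Maxwell principle for generalized Orlicz balls, arXiv:2012.11568], Johnston and Prochno compared $k$ coordinates of a uniform point of $\{s\in\R^N:\sum_i\phi(s_i)\le tN\}$ with independent random variables. Their main theorem bounds the total variation distance by $Ce^{-cN}$ above a threshold $\tc$, and by $Ck/N$ up to it. We give a short proof on both sides of the threshold, and obtain a stronger, pointwise inequality between the densities. The argument consists in showing that the triangle inequality is almost sharp for one Fourier integral. It uses no Edgeworth expansion, conditioning principle or other limit theorem. We also show that the original statement needs two corrections: at $t=\tc$ the true order is $\sqrt{k/N}$, and the exponential bound holds if and only if $\phi$ has an exponential moment on its domain.
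\end{abstract}

\section{Introduction}

\subsection{The Maxwell principle}

A few coordinates of a uniform point on the sphere of radius $\sqrt N$ in $\R^N$ are almost independent Gaussians. Diaconis and Freedman \cite{DF} made this observation of Maxwell and Borel quantitative: for $k$ coordinates the error in total variation is $O(k/N)$, and the same is true for the simplex with exponential variables. Versions for $\ell_p^N$ spheres are due to Rachev and R\"uschendorf \cite{RR} for the cone measure, and to Naor and Romik \cite{NR} for the surface measure.

These results rely on explicit formulas that come from homogeneity. Johnston and Prochno \cite{JP} treated the generalized Orlicz balls
\[
B_{\phi,t}^N:=\Big\{s\in\R^N:\sum_{i=1}^N\phi(s_i)\le tN\Big\},\qquad t\in(0,\infty),
\]
for which no such formulas are available. They found that the coordinates are nearly uniform on $\{\phi<\infty\}$ when $t$ exceeds a threshold $\tc$, and nearly follow a density proportional to $e^{-\beta\phi}$ when $t$ is smaller.

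\subsection{A brief statement of the result}

Let $\marg$ be the density of the first $k$ coordinates of a uniform point of $B_{\phi,t}^N$, and let $\gamma$ be the limiting density of one coordinate. We prove that
\[
(1-\varepsilon)\,\marg\le\gamma^{\otimes k}\qquad\text{on }\R^k,
\]
with $\varepsilon=e^{-cN}$ above the threshold and $\varepsilon=Ck/N$ below it. This implies the total variation bounds of \cite{JP}. It is also easier to prove, since it involves only the maximum of a likelihood ratio, and we never have to determine the shape of that ratio.

\subsection{Main results}

We work with the class of functions introduced in \cite{JP}. Lebesgue measure is denoted by $|\cdot|$.

\begin{df}
Let $\phi:\R\to[0,\infty]$ be measurable, and put
\[
D_\phi:=\{\phi<\infty\},\qquad Z(\alpha):=\int_{D_\phi}e^{\alpha\phi(s)}\dint s,\qquad \amax:=\sup\{\alpha:Z(\alpha)<\infty\}.
\]
We call $\phi$ a \emph{potential} if it is piecewise differentiable, has essential infimum $0$, takes each finite value only finitely often, and satisfies $\amax>-\infty$.
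\end{df}

All that we use of piecewise differentiability is that, on some open interval $I\subseteq D_\phi$, the function $\phi$ is continuous and has a derivative outside a countable set. Define
\[
\gamma_{\phi,\alpha}:=\frac{e^{\alpha\phi}\ind_{D_\phi}}{Z(\alpha)},\qquad W(\alpha):=\int_{D_\phi}\phi(s)\gamma_{\phi,\alpha}(s)\dint s\qquad(\alpha<\amax).
\]
If $|D_\phi|<\infty$, let $\guni$ be the uniform density on $D_\phi$, and let $\tc\in(0,\infty]$ be the average of $\phi$ over $D_\phi$. Otherwise set $\tc:=\infty$.

\begin{lemma}\label{lem:parameter}
The function $W$ is an increasing bijection from $(-\infty,\amax)$ onto an interval $(0,t_{\max})$, and $t_{\max}\ge\tc$ if $\amax\ge0$. For $t\in(0,t_{\max})$, the parameter $\alpha_t:=W^{-1}(t)$ has the same sign as $t-\tc$.
\end{lemma}

Throughout, $c,C\in(0,\infty)$ depend only on $\phi$ and $t$, and may change from line to line.

\begin{thmalpha}\label{thm:main}
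Let $\phi$ be a potential.
\begin{enumerate}
\item[(i)] If $t>\tc$ and $\amax>0$, then for all $1\le k\le N$,
\[
(1-e^{-cN})\,\marg\le\guni^{\otimes k}\qquad\text{and}\qquad
\int_{\R^k}\big|\marg-\guni^{\otimes k}\big|\le 2e^{-cN}.
\]
\item[(ii)] If $t<\tc$ and $\alpha_t$ is defined, then for all $1\le k\le N$,
\[
\Big(1-C\frac kN\Big)\marg\le\gamma_{\phi,\alpha_t}^{\otimes k}\qquad\text{and}\qquad
\int_{\R^k}\big|\marg-\gamma_{\phi,\alpha_t}^{\otimes k}\big|\le 2C\frac kN.
\]
\end{enumerate}
\end{thmalpha}

The two integral bounds form Theorem A of \cite{JP}, up to two necessary corrections.

First, that theorem is stated on the basis of \cite[Lemma 1.3]{JP}, which asserts that $\alpha_t$ exists for every $t$ below the essential supremum of $\phi$ on $D_\phi$. Whenever this assertion holds, our provisos on $\amax$ and $\alpha_t$ are automatic in the range of $t$ considered there. It can fail, however. Without $\alpha_t$ the bound in (ii) has no meaning, and without $\amax>0$ the exponential bound is false (Remark \ref{rmk:tails}).

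Second, \cite{JP} claims the rate $k/N$ also at $t=\tc$, where $\alpha_t=0<\amax$. The next result disproves that claim for every such potential and gives the correct rate.

\begin{thmalpha}\label{thm:crit}
Let $\phi$ be a potential with $|D_\phi|<\infty$ and $\int_{D_\phi}\phi^4<\infty$; both hold if $\amax>0$. If $t=\tc$, then for all $1\le k\le N$,
\[
c\sqrt{\frac kN}\le\int_{\R^k}\big|\marg-\guni^{\otimes k}\big|\le C\sqrt{\frac kN}.
\]
\end{thmalpha}

Thus the main theorem of \cite{JP} is proved here in every case in which it is true. In \cite{JP} it is deduced from separate asymptotic formulas with leading constants (Theorems 5.1 and 6.1 there). We bypass those formulas and make no claim about them.

\subsection{Further discussion}

The substance of Theorem \ref{thm:main} is part (ii). The proof in \cite{JP} adapts a conditional limit theorem of Diaconis and Freedman \cite{DF2}, which rests on Edgeworth expansions. It then transfers the estimate through $\phi$, and reaches domains of infinite measure by truncating and retilting. For related quantitative conditioning results see Zabell \cite{Zabell} and Dembo and Zeitouni \cite{DZ}. Later, Barthe and Wolff \cite{BW} derived volume asymptotics for convex $\phi$ by a Fourier comparison with the Gaussian law, and deduced convergence in total variation for $k=o(\sqrt N)$.

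Several of our ingredients come from earlier work. Bounding total variation by the maximum of a density ratio is the method used in \cite{DF} for explicit densities. Expressing a marginal through densities of sums of tilted variables goes back at least to Khinchin \cite{Khinchin}, and tilting was applied to volumes of Orlicz balls by Kabluchko and Prochno \cite{KP} and in \cite{BW}. An auxiliary exponential variable appears in \cite{BGMN} for $\ell_p^N$ balls and in \cite{BW,BMM} for Orlicz balls. The closest argument to ours is that of \cite{BW}, which also combines a small smoothing variable with Cram\'er's condition.

The simplification comes from dropping the Gaussian approximation. We must compare the maximum of the density of a centered sum of $N-k$ terms with the value at zero of the density for $N$ terms. By Fourier inversion, the former is at most the integral of the modulus of a characteristic function. The latter is almost the same integral. Indeed, at the relevant frequencies $|u|\lesssim N^{-1/2}$, the $k$ extra factors change the modulus by a proportion $O(k/N)$. The phase is $O(N^{-1/2})$ there, and since it enters only through its cosine, it costs a proportion $O(1/N)$.

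Beyond elementary calculus and inequalities, we use only Fourier inversion, the Riemann--Lebesgue lemma, the Lebesgue decomposition, and the fact that differentiable functions map null sets to null sets.

\subsection{Overview}

\begin{itemize}
\item Section \ref{sec:prelim} contains the proof of Lemma \ref{lem:parameter} and two standard lemmas.
\item Sections \ref{sec:super} and \ref{sec:sub} prove parts (i) and (ii) of Theorem \ref{thm:main}.
\item Section \ref{sec:crit}, which is not needed for Theorem \ref{thm:main}, proves Theorem \ref{thm:crit}.
\end{itemize}

\section{Potentials, total variation and characteristic functions}\label{sec:prelim}

We begin with the Gibbs parameter.

\begin{proof}[Proof of Lemma \ref{lem:parameter}]
For $\alpha<\amax$ we may differentiate under the integral. So $W=(\log Z)'$, and $W'(\alpha)$ is the variance of $\phi$ under $\gamma_{\phi,\alpha}$, which is positive because level sets are finite. If $W\ge2\delta>0$ everywhere, then $Z(\alpha)=O(e^{2\delta\alpha})$ as $\alpha\to-\infty$, contradicting $Z(\alpha)\ge e^{\delta\alpha}|\{\phi\le\delta\}|$. Hence $\inf W=0$.

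If $\amax\ge0$, then $W(\alpha)\uparrow\tc$ as $\alpha\uparrow0$. For $|D_\phi|<\infty$ this is monotone convergence, and for $|D_\phi|=\infty$ it follows from $\log Z(\alpha)\to\infty$. This gives the remaining claims in that case. If $\amax<0$, then $\tc=\infty$ and $\alpha_t<0$.
\end{proof}

The following lemma reduces Theorem \ref{thm:main} to its pointwise inequalities.

\begin{lemma}\label{lem:TV}
If $\mu,\nu$ are probability densities and $(1-\varepsilon)\mu\le\nu$ for some $\varepsilon\ge0$, then $\int|\mu-\nu|\le2\varepsilon$.
\end{lemma}

\begin{proof}
We have $\int|\mu-\nu|=2\int(\mu-\nu)_+$ and $(\mu-\nu)_+\le\varepsilon\mu$.
\end{proof}

Differentiability of $\phi$ is used only in the next lemma. We take $\arg z\in(-\pi,\pi]$, with $\arg0:=0$.

\begin{lemma}\label{lem:cf}
Let $X$ have density $\gamma_{\phi,\alpha_t}$, and let $f$ be the characteristic function of $\phi(X)-t$. Then for all $u\in\R$,
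\[
1-|f(u)|\le Cu^2,\qquad |\arg f(u)|\le C|u|^3,\qquad |f(u)|\le e^{-c\min\{u^2,1\}}.
\]
\end{lemma}

\begin{proof}
The variable $\phi(X)-t$ is centered, has variance $\sigma^2>0$, and has all moments because $\alpha_t<\amax$. Hence $f(u)=1-\sigma^2u^2/2+O(|u|^3)$, which gives all three bounds on some interval $[-\delta,\delta]$. Outside this interval the first two hold after enlarging $C$, and the third amounts to Cram\'er's condition $\sup_{|u|\ge\delta}|f(u)|<1$.

To verify it, suppose first that $\phi(X)$ lies almost surely in a Borel null set $A$. The density of $X$ is positive on the interval $I$, so $J:=I\setminus\phi^{-1}(A)$ is null. A function that is differentiable at each point of a null set maps it to a null set \cite[Lemma 7.25]{Rudin}, and countably many exceptional points do not affect this. So $\phi(I)\subseteq A\cup\phi(J)$ is null. This is impossible, since $\phi$ is continuous and non-constant on $I$.

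The law of $\phi(X)$ therefore has an absolutely continuous part of mass $m>0$. If $f_0$ is the Fourier transform of this part, then $|f|\le1-m+|f_0|$. The function $|f_0|$ is continuous, is less than $m$ away from the origin, and vanishes at infinity by the Riemann--Lebesgue lemma. Cram\'er's condition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the $t>\tc$ case}\label{sec:super}

This case is Chernoff's bound. Let $X_1,\dots,X_N$ be independent and uniform on $D_\phi$. As $\amax>0$, the function $\lambda\mapsto\E e^{\lambda(\phi(X_1)-t)}$ is finite near $0$. At $0$ it has value $1$ and derivative $\tc-t<0$, so it equals $e^{-c}<1$ for some $\lambda>0$. By Markov's inequality,
\[
1-\frac{|B_{\phi,t}^N|}{|D_\phi|^N}=\PP\Big(\sum_{i=1}^N\phi(X_i)>tN\Big)\le e^{-cN}.
\]
Since $B_{\phi,t}^N\subseteq D_\phi^N$, this gives $(1-e^{-cN})\mu_{\phi,t}^{N\to N}\le\guni^{\otimes N}$. Integrating out $N-k$ coordinates and applying Lemma \ref{lem:TV} proves (i). \qed

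\begin{rmk}\label{rmk:tails}
For $k=N$ the distance in (i) equals $2\PP(\sum_i\phi(X_i)>tN)$, which is at least $2\PP(\phi(X_1)>tN)$. A bound $Ce^{-cN}$ therefore forces $\phi(X_1)$ to have an exponential tail, that is, $\amax>0$. This is not automatic: the potential equal to $s^{-1/2}-1$ on $(0,1]$ and to $\infty$ elsewhere is unbounded on its domain, with $\tc=1$ and $\amax=0$.
\end{rmk}

\section{Proof of Theorem \ref{thm:main}: the $t<\tc$ case}\label{sec:sub}

Write $\beta:=-\alpha_t>0$ and $\gamma:=\gamma_{\phi,\alpha_t}$. The pointwise inequality in (ii) is trivial for $k>N/2$ once $C\ge2$, so we assume $k\le N/2$. We express $\marg/\gamma^{\otimes k}$ as a ratio of one-dimensional densities, smooth these so that Fourier inversion applies, and compare the two resulting integrals.

\subsection{Step 1: a ratio of densities}

Let $X_1,X_2,\dots$ be independent with density $\gamma$, put $S_n:=\sum_{i=1}^n(\phi(X_i)-t)$, and let $H$ be an independent exponential variable of rate $\beta$. Then $S_n+H$ has density
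\begin{equation}\label{eq:p}
p_n(x):=\E\big[\beta e^{-\beta(x-S_n)}\ind_{\{S_n\le x\}}\big]
=\frac{\beta e^{-\beta(nt+x)}}{Z(-\beta)^n}\,\Big|\Big\{s\in\R^n:\sum_{i=1}^n\phi(s_i)\le nt+x\Big\}\Big|,
\end{equation}
because $e^{\beta S_n}$ cancels the exponential weight in $\gamma^{\otimes n}$. The marginal $\marg(s)$ vanishes off $D_\phi^k$. On $D_\phi^k$ it is the volume of the section of $B_{\phi,t}^N$ over $s$, divided by $|B_{\phi,t}^N|$. Reading off both volumes from \eqref{eq:p}, we get
\begin{equation}\label{eq:ratio}
\marg(s)=\gamma^{\otimes k}(s)\,\frac{p_{N-k}\big(kt-\sum_{i=1}^k\phi(s_i)\big)}{p_N(0)}.
\end{equation}
By \eqref{eq:ratio} and Lemma \ref{lem:TV}, it suffices to prove
\begin{equation}\label{eq:goal}
\frac{p_N(0)}{\sup p_{N-k}}\ge1-C\frac kN.
\end{equation}

\subsection{Step 2: Fourier inversion}

Let $U$ be uniform on $[0,1/N]$ and independent of the other variables. Then $S_n+H+U$ has the continuous density $q_n(x):=N\int_{x-1/N}^xp_n(y)\dint y$. By \eqref{eq:p}, the function $e^{\beta x}p_n(x)$ is non-decreasing, so
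\begin{equation}\label{eq:sandwich}
e^{-\beta/N}q_n(x)\le p_n(x)\le e^{\beta/N}q_n(x+1/N).
\end{equation}
The characteristic function of $H+U$ is $g(u)=\frac{\beta}{\beta-iu}\cdot\frac{e^{iu/N}-1}{iu/N}$, and it satisfies
\begin{equation}\label{eq:g}
|g(u)|\le\min\Big\{1,\frac{2\beta N}{u^2}\Big\},\qquad |g(u)-1|\le|u|\,\E(H+U)\le C|u|.
\end{equation}
In particular $g$ is integrable. With $f$ as in Lemma \ref{lem:cf}, Fourier inversion gives
\begin{equation}\label{eq:inversion}
2\pi\sup q_{N-k}\le M:=\int_\R|f|^{N-k}|g|\dint u,\qquad
2\pi q_N(0)=L:=\int_\R\operatorname{Re}(f^Ng)\dint u.
\end{equation}

\subsection{Step 3: comparing the two integrals}

By Lemma \ref{lem:cf} and \eqref{eq:g}, we have $|f(u)|^{N-k}\ge1-CNu^2$ and $|g(u)|\ge1-C|u|$. Both are at least $1/2$ for $|u|\le c/\sqrt N$, and so
\begin{equation}\label{eq:M}
M\ge cN^{-1/2}.
\end{equation}
Write $\operatorname{Re}(f^Ng)=|f|^N|g|\cos\theta$ with $\theta:=N\arg f+\arg g$. Lemma \ref{lem:cf}, \eqref{eq:g} and the inequality $|\arg z|\le\pi|z-1|$ give $|\theta(u)|\le C(N|u|^3+|u|)$. Consequently
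\[
1-|f|^k\cos\theta\le k(1-|f|)+\frac{\theta^2}{2}\le C(ku^2+N^2u^6).
\]
We use this bound for $|u|\le1$ and the trivial bound $2$ for $|u|>1$. Since $N-k\ge N/2$, the last estimate of Lemma \ref{lem:cf} and \eqref{eq:g} yield
\begin{align*}
M-L&=\int_\R|f|^{N-k}|g|\,\big(1-|f|^k\cos\theta\big)\dint u\\
&\le C\int_{|u|\le1}(ku^2+N^2u^6)\,e^{-cNu^2}\dint u+2e^{-cN}\int_{|u|>1}\frac{2\beta N}{u^2}\dint u\\
&\le C\big(kN^{-3/2}+N^{-3/2}+Ne^{-cN}\big)\le CkN^{-3/2}.
\end{align*}
Together with \eqref{eq:M}, this shows that $L/M\ge1-Ck/N$. Finally, by \eqref{eq:sandwich} and \eqref{eq:inversion},
\[
\frac{p_N(0)}{\sup p_{N-k}}\ge e^{-2\beta/N}\frac LM\ge1-\frac{2\beta}{N}-C\frac kN.
\]
This proves \eqref{eq:goal}, and with it Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:crit}: the $t=\tc$ case}\label{sec:crit}

At the threshold, restricting to the ball lowers the mean of $\sum_i\phi(X_i)$ by an amount of order $\sqrt N$, of which $k$ coordinates carry the fraction $k/N$. We show that this shift determines the rate.

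Let $X_1,\dots,X_N$ be independent and uniform on $D_\phi$, and put
\[
S_n:=\sum_{i=1}^n(\phi(X_i)-t),\qquad A:=\{S_N\le0\},\qquad F:=\frac{\ind_A}{\PP(A)}-1,\qquad h:=\E[F\mid X_1,\dots,X_k].
\]
Conditioned on $A$, the vector $(X_1,\dots,X_N)$ is uniform on $B_{\phi,t}^N$, so the distance to be estimated is $\|h\|_1$.

The summands of $S_n$ are centered and non-degenerate with a finite fourth moment. Hence $\|S_n\|_2=\sigma\sqrt n$ with $\sigma>0$, and $\|S_n\|_4\le C\sqrt n$. H\"older's inequality in the form $\|S_N\|_2^3\le\|S_N\|_1\|S_N\|_4^2$ gives
\begin{equation}\label{eq:shift}
\E[-S_N\ind_A]=\tfrac12\|S_N\|_1\ge c\sqrt N.
\end{equation}
By Cauchy--Schwarz this implies $\PP(A)\ge c$, and therefore $\|F\|_2\le C$.

For the upper bound we use a standard projection argument, in the spirit of Hoeffding \cite{Hoeffding}. Choose $m:=\lfloor N/k\rfloor\ge N/(2k)$ disjoint blocks of $k$ coordinates, and let $h_j$ be the conditional expectation of $F$ given the $j$th block. The $h_j$ are independent and centered, and by symmetry each has the law of $h$. Thus
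\[
m\|h\|_2^2=\E\Big[F\sum_{j=1}^mh_j\Big]\le\|F\|_2\sqrt m\,\|h\|_2,
\]
so that $\|h\|_1\le\|h\|_2\le C\sqrt{k/N}$.

For the lower bound, symmetry and \eqref{eq:shift} give
\[
\E[-S_kh]=\E[-S_kF]=\frac kN\,\frac{\E[-S_N\ind_A]}{\PP(A)}\ge\frac{ck}{\sqrt N}.
\]
Applying H\"older's inequality with exponents $4,2,4$ to $|S_k|\cdot|h|^{1/2}\cdot|h|^{1/2}$ and squaring, we obtain
\[
\frac{ck^2}{N}\le\|S_k\|_4^2\,\|h\|_1\|h\|_2\le Ck\sqrt{\frac kN}\,\|h\|_1.
\]
Hence $\|h\|_1\ge c\sqrt{k/N}$. \qed

\end{document}
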